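\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\p}{\mathbf{P}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\hT}{\leq^h_T}
\newcommand{\hm}{\leq^h_m}
\newcommand{\sca}{\operatorname{sc}}

\title[Minimal Honest Polynomial Degrees]{Minimal Honest Polynomial Degrees and the Hardness of Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homer has shown that $\p=\np$ implies the existence of a set of minimal degree with respect to honest polynomial-time reductions. Do such sets exist if $\np$ is as hard as one expects? We show that they do not: The $\np$-machine hypothesis, and hence Lutz's measure hypothesis, excludes minimal honest degrees altogether, both for Turing and for many-one reductions.\\
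For tally sets we obtain an exact criterion: A minimal tally set exists if and only if all tally $\np$ search problems are easy on one common infinite set of lengths. Minimal degrees are absent relative to a random oracle and present relative to a generic one. Without any hypothesis we show that the honest Turing degrees of recursively enumerable sets are not dense, which answers a question of Downey.
\end{abstract}

\maketitle

Let us begin with the notions studied in \cite{homer87}: A polynomial-time oracle machine is called honest if the length of its input is bounded by a polynomial in the length of each query. We write $A\hT B$ if such a machine decides $A$ with oracle $B$, and $A\hm B$ for the corresponding many-one reducibility. A set $A\notin\p$ is minimal for one of these relations if any set that reduces to $A$ lies in $\p$ or is equivalent to $A$. Ladner's method of delayed diagonalization \cite{ladner75} shows that a recursive set is never minimal. Homer proved that no set at all is minimal when honesty is dropped. For honest reductions he found that $\p=\np$ implies the existence of a minimal set. The construction was developed further by Homer and Long \cite{homer-long87} and by Ambos-Spies \cite{ambos-spies89}, who obtained recursively enumerable examples.\\
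As a consequence, $\p\neq\np$ would follow from the purely degree-theoretic statement that there is no minimal set. Is this statement true, or is $\p=\np$ a mere convenience in the construction? We decide the question under an established hardness assumption. A tally search problem asks, on input $0^n$, for a string $w$ of polynomial length which satisfies a given polynomial-time condition $R(n,w)$. It is total if a solution exists for every $n$. The $\np$-machine hypothesis (see \cite{hitchcock-pavan08}) is the following assertion:
\begin{equation*}
\parbox{11cm}{There are a total tally search problem and an $\varepsilon>0$ such that no algorithm with running time $2^{n^\varepsilon}$ finds a solution for infinitely many~$n$.}
\end{equation*}
Hitchcock and Pavan \cite{hitchcock-pavan08} have shown that this follows from Lutz's measure hypothesis, which says that $\np$ does not have p-measure zero. Our main theorem reads as follows:
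\begin{equation}\label{eq:main}
\parbox{11cm}{Under the $\np$-machine hypothesis no set is minimal for $\hT$ or for $\hm$.}
\end{equation}
It is complemented by an equivalence for tally sets, i.e.\ for subsets of $0^*$. Note that minimality still refers to all sets of binary strings:
\begin{equation}\label{eq:tally}
\parbox{11cm}{A minimal tally set exists if and only if there is an infinite $S\subseteq\mathbb N$ such that each tally search problem has a polynomial-time algorithm which finds a solution for every $n\in S$ that admits one.}
\end{equation}
A related question concerns density. Downey \cite{downey91} has shown that no set of low Turing degree is minimal, and that the honest Turing degrees of low recursively enumerable sets are dense. As reported by Aoki, Shinoda and Tsuda \cite[Section~1]{aoki92}, he asked whether density extends to the $\Delta^0_2$-sets. These authors point out that a positive answer would imply $\p\neq\np$. In fact the answer is negative, independently of any hypothesis:
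\begin{equation}\label{eq:density}
\parbox{11cm}{There are a recursive set $C$ and a recursively enumerable set $A$ with $C<^h_T A$ such that no set lies strictly between them.}
\end{equation}

We stress that (\ref{eq:main}) is a conditional result. By Homer's theorem one cannot remove the hypothesis without proving $\p\neq\np$. We will see that a relativizing argument cannot even replace it by $\p\neq\np$, nor by the assumption that the polynomial hierarchy is infinite, nor by its own analogue for polynomial running times. On the other hand the conclusion of (\ref{eq:main}) does hold relative to a random oracle. What we do not obtain is an exact criterion, in the style of (\ref{eq:tally}), for the existence of minimal sets that need not be tally.\\

Let us explain how the proofs relate to earlier work. The non-minimality results of Ladner and Downey restrict the set in question, so that one can observe or approximate the success of a diagonalization. We know of no previous result that excludes all minimal sets, under a hardness assumption or relative to an oracle. To treat an arbitrary set we attach a solution of a search problem to each of its elements. This device is familiar: Pavan and Selman \cite{pavan-selman02} use accepting computations in a similar way to separate notions of $\np$-completeness, and the slow proofs of \cite{freund17} pair a derivation with the outcome of a long computation. The difficulty in our situation is that the given set may itself contain information about the solutions. The constructions of minimal sets, in contrast, follow the method of Homer and Ambos-Spies (see also \cite{ambos-spies-homer-yang90}). Here we only isolate the search problems that have to be solved. In particular (\ref{eq:density}) comes from a relativization of Ambos-Spies' theorem, together with the observation that honest reductions have full access to a padded oracle.\\

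The paper is organized as follows: In Section \ref{sect:extract} we show that a reduction which undoes the attachment of solutions must be able to find solutions. Section \ref{sect:no-minimal} deduces (\ref{eq:main}) and its version for random oracles. In Section \ref{sect:tally} we give a sufficient condition for minimal sets and establish (\ref{eq:tally}) and (\ref{eq:density}). Section \ref{sect:oracles} provides the oracles which limit possible improvements of (\ref{eq:main}).

\section{Extracting Solutions from Honest Reductions}\label{sect:extract}

All sets of strings are subsets of $\{0,1\}^*$ and are identified with their characteristic functions. The pair $\langle y,w\rangle$ is formed by doubling each digit of $y$ and appending $01w$. Bounds on running times need only hold for sufficiently long inputs. It will be convenient to have reductions in a normal form:

\begin{definition}
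An honest reduction of exponent $d\geq 1$ is a deterministic oracle machine $M$ with the following properties, for every oracle: On an input $x$ with $|x|\geq 2$ it halts within $|x|^d$ steps, and the length of each query lies in the interval $[|x|^{1/d},|x|^d]$, which we call the window of $x$. On shorter inputs it halts without a query. We write $M^A$ for the set accepted with oracle $A$. The reduction is many-one if it makes at most one query and, if it does, returns the answer as its output.
\end{definition}

The normal form does not change the relations $\hT$ and $\hm$, since a clock and a test of the query length can be built into the machine, and finitely many inputs can be treated by a table. Both relations are transitive. As a many-one reduction may accept or reject without a query we have $A\cap U\hm A$ for all $U\in\p$, and $\p$ is the least degree in both structures.

\begin{definition}
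A tally search problem is a relation $R(n,w)$, decidable in time polynomial in $n+|w|$, such that $R(n,w)$ implies a polynomial bound on $|w|$ in terms of $n$. If $R(n,w)$ holds then $w$ is a solution at $n$, and $R$ is solvable at $n$. For an arbitrary set $A$ we put
\begin{equation*}
A[R]:=\{\langle y,w\rangle\,|\,y\in A\text{ and }R(|y|,w)\}.
\end{equation*}
A string $\langle z,w\rangle$ with $R(|z|,w)$ is called open (with respect to $R$).
\end{definition}

One may think of $A[R]$ as a locked copy of $A$: A query that is not open receives a negative answer, whatever the set $A$ may be.

\begin{lemma}\label{lem:lock}
The following holds for any set $A$ and any tally search problem $R$:
\begin{enumerate}[label=(\roman*)]
\item We have $A[R]\hm A$.
\item If $A[R]$ is recursive then so is $\{y\in A\,|\,R\text{ is solvable at }|y|\}$.
\item For any honest reduction there is a $d$ such that each open query $\langle z,w\rangle$ on a sufficiently long input $y$ satisfies $|y|^{1/d}\leq|z|\leq|y|^d$.
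\end{enumerate}
\end{lemma}
\begin{proof}
The length of an open string $\langle z,w\rangle$ lies between $|z|$ and a fixed polynomial in $|z|$. This yields (iii). It also shows that we get an honest reduction for (i) if we query $z$ on an open input $\langle z,w\rangle$ and reject all other inputs. For (ii) one searches through the finitely many candidates for a solution at $|y|$.
\end{proof}

A reduction from $A$ to $A[R]$ must make open queries in order to learn anything. This alone does not show that $R$ is easy: The input may contain a solution at some smaller length. This solution unlocks a part of $A$, and that part may encode solutions at greater lengths. To overcome the problem we consider sets with long gaps. Put
\begin{equation*}
t_0:=0,\qquad t_{j+1}:=2^{t_j},\qquad I_j:=\{n\in\mathbb N\,|\,t_j\leq n<t_{j+1}\}.
\end{equation*}
We say that $A$ has gaps if the numbers $j$ for which $I_j$ contains the length of an element of $A$ all have the same parity.

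\begin{proposition}\label{prop:extract}
Let $R$ be a tally search problem, and let $A$ be a non-recursive set with gaps. If we have $A\hT A[R]$ then there is an algorithm with running time $2^{O(n)}$ which, on input $0^n$, outputs a solution at $n$ for infinitely many $n$.
\end{proposition}
\begin{proof}
Let $M$ be an honest reduction with $A=M^{A[R]}$, and let $d$ be as in Lemma~\ref{lem:lock}(iii). Call $j$ relevant if it has the parity associated with $A$ and is large enough for the following: The bound of the lemma holds for all $y$ with $|y|\in I_j$, and we have $t_j^{1/d}\geq t_{j-1}$ and $t_{j+1}^d\leq t_{j+2}$. All sufficiently large numbers of the right parity are relevant. If $j$ is relevant then any open query $\langle z,w\rangle$ on an input $y$ with $|y|\in I_j$ satisfies $|z|\in I_{j-1}\cup I_j\cup I_{j+1}$. Since $A$ has gaps this yields
\begin{equation}\label{eq:gap}
|z|\notin I_j\quad\Rightarrow\quad z\notin A.
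\end{equation}
For relevant $j$ we describe a procedure $\Pi_j$, which uses no oracle. It runs through the strings $y$ with $|y|\in I_j$ in order of increasing length. For each of them it simulates $M$ on input $y$ and records the output as $a(y)$. Queries are handled as follows:
\begin{enumerate}[label=(\alph*)]
\item A query that is not open is answered negatively.
\item An open query $\langle z,w\rangle$ with $|z|\notin I_j$ is answered negatively.
\item An open query $\langle z,w\rangle$ with $|z|\in I_j$ and $|z|<|y|$ is answered by $a(z)$.
\item At an open query $\langle z,w\rangle$ with $|z|\in I_j$ and $|z|\geq|y|$ the entire procedure stops and reports the pair $(|z|,w)$.
\end{enumerate}
By induction over the run of $\Pi_j$ all answers agree with $A[R]$ and all recorded values satisfy $a(y)=A(y)$. Indeed, the answers in (a) are correct by definition, those in (b) by (\ref{eq:gap}), and those in (c) by the induction hypothesis.\\
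If $\Pi_j$ makes no report then it determines $A(y)$ for all $y$ with $|y|\in I_j$. If this was the case for all but finitely many relevant $j$ then $A$ would be recursive. Thus infinitely many of the procedures $\Pi_j$ make a report. When $\Pi_j$ reports $(n,w)$ we have $n\in I_j$ and $R(n,w)$. Crucially, it has only simulated $M$ on inputs of length at most $n$ up to this point.\\
The desired algorithm works as follows: On input $0^n$ it determines the $j$ with $n\in I_j$. If $j$ is relevant it runs $\Pi_j$ as far as inputs of length at most $n$ are concerned, and it outputs $w$ if the pair $(n,w)$ is reported. As we have seen this happens for infinitely many $n$. There are fewer than $2^{n+1}$ simulations, each with polynomially many steps and table look-ups, so that the total time is $2^{O(n)}$.
\end{proof}

The constant in the exponent does not depend on $R$ or on the reduction, as these only contribute polynomial factors. This is why we will be able to choose the search problem before we know the reduction that is to be refuted.

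\section{No Minimal Degrees under the NP-Machine Hypothesis}\label{sect:no-minimal}

Proposition \ref{prop:extract} only concerns non-recursive sets. The recursive case is covered by a result of Ladner. We recall the proof, because we need the specific form of the intermediate set and the fact that the argument relativizes:

\begin{lemma}[\cite{ladner75}]\label{lem:ladner}
For any recursive set $A\notin\p$ there is a $U\in\p$ such that we have $A\cap U\notin\p$ and $A\not\hT A\cap U$.
\end{lemma}
\begin{proof}
Let $(M_e)$ be an effective list of the clocked polynomial-time oracle machines. If $F$ is finite then $A$ and $M_e^F$ differ on infinitely many inputs. As $A$ is recursive we obtain a recursive function $r$ with the following property: For any $e\leq l$ and any set $F$ of strings shorter than $l$ there is an $x$ with $l\leq|x|<r(l)$ and $A(x)\neq M_e^F(x)$, such that all queries in this computation are shorter than $r(l)$. Increasing $r$ we may assume that $r(l)$ can be computed in time polynomial in its value. Put $l_0:=0$ and $l_{j+1}:=r(l_j)$. Then
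\begin{equation*}
U:=\{x\,|\,l_j\leq|x|<l_{j+1}\text{ for some even }j\}
\end{equation*}
lies in $\p$. Given $e$, pick an even $j$ with $l_j\geq e$ and take $F=\emptyset$ to see $A\cap U\neq M_e^\emptyset$. For odd $j$ with $l_j\geq e$ let $F$ consist of the elements of $A\cap U$ that are shorter than $l_j$. Then $F$ and $A\cap U$ agree below length $l_{j+1}$, and we get $A\neq M_e^{A\cap U}$.
\end{proof}

The following implies claim (\ref{eq:main}), for both reducibilities at once:

\begin{theorem}\label{thm:main}
Assume the $\np$-machine hypothesis. For any set $A\notin\p$ there is a set $B\notin\p$ with $B\hm A$ and $A\not\hT B$.
\end{theorem}
\begin{proof}
In view of Lemma \ref{lem:ladner} we may assume that $A$ is not recursive. Split $A$ into two parts, according to the parity of the number $j$ with $|y|\in I_j$. One of the parts, call it $A'$, is not recursive. It has gaps and satisfies $A'\hm A$.\\
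Let $R$ and $\varepsilon$ witness the hypothesis, and fix an integer $c>2/\varepsilon$. The relation
\begin{equation*}
R'(n,w)\quad:\Leftrightarrow\quad R(n^c,w)
\end{equation*}
is a total tally search problem. Put $B:=A'[R']$. By Lemma \ref{lem:lock} we have $B\hm A$, and $B$ is not recursive. In particular we get $B\notin\p$.\\
Suppose that $A\hT B$ holds. Then we also have $A'\hT A'[R']$, so that Proposition~\ref{prop:extract} provides an algorithm which solves $R'$ at infinitely many $n$, in time $2^{O(n)}$. Given $0^m$ we can test whether $m$ has the form $n^c$, and if so we can run this algorithm on $0^n$. For large $m$ the time needed is less than $2^{m^{2/c}}\leq 2^{m^\varepsilon}$. We obtain a solution of $R$ at infinitely many $m$, against the choice of $R$.
\end{proof}

Let us record a consequence for initial segments. It contrasts with the finite initial segments that Downey, Gasarch and Moses \cite{downey-gasarch-moses94} construct under the assumption $\p=\np$.

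\begin{corollary}
If $\np$ does not have p-measure zero then each non-zero honest Turing or many-one degree lies above an infinite descending sequence of degrees.
\end{corollary}
\begin{proof}
The assumption implies the $\np$-machine hypothesis, by \cite{hitchcock-pavan08}. Now apply Theorem \ref{thm:main} repeatedly.
\end{proof}

To relativize our notions to an oracle $X$ one gives all machines unrestricted access to $X$. Honesty is then only required for the queries to the set to which one reduces. The proofs above remain valid if we read ``recursive'' as ``recursive in $X$''.

\begin{corollary}\label{cor:random}
Relative to a random oracle there is, with probability one, no minimal set for $\hT$ or $\hm$.
\end{corollary}
\begin{proof}
It suffices to check the well-known fact that the $\np$-machine hypothesis holds relative to a random $X$. Let $R(n,w)$ say that we have $|w|=2n$ and $\langle w,0^j\rangle\in X$ for all $j<n$. The $4^n$ candidates are solutions independently, each with probability $2^{-n}$. So the probability that there is no solution at $n$ is at most $\exp(-2^n)$. By the Borel--Cantelli lemma $R$ is almost surely solvable at all large $n$. A finite modification makes it total.\\
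A machine that runs for $2^{\sqrt n}$ steps mentions at most $2^{\sqrt n}+1$ candidates in its queries and its output. When a candidate is first mentioned its $n$ oracle bits are independent of all answers so far. Thus the machine succeeds at $n$ with probability at most $(2^{\sqrt n}+1)\cdot 2^{-n}$. These bounds are summable. Almost surely each of the countably many machines does therefore succeed only finitely often.
\end{proof}

\section{Minimal Tally Sets and Minimal Covers}\label{sect:tally}

We now turn to the construction of minimal sets. Fix a set $W\in\p$. For $T\subseteq\mathbb N$ we write $W_T:=\{y\in W\,|\,|y|\in T\}$, and $W_n$ abbreviates $W_{\{n\}}$. Given an honest reduction $M$ of exponent $d$, a string $x$ is called sensitive at $n$ if we have
\begin{equation*}
M^{W_n}(x)\neq M^\emptyset(x).
\end{equation*}
In this case a query of length $n$ must occur. So $n$ lies in the window of $x$, which means $n^{1/d}\leq|x|\leq n^d$. It follows that ``$x$ is sensitive at $n$'' is a tally search problem, which we denote by $R_M$. A set $D\subseteq\mathbb N$ is spaced for $M$ if $\{0^n\,|\,n\in D\}$ lies in $\p$ and the window of any sufficiently long string contains at most one element of $D$. The next lemma is the core of the constructions in \cite{homer87,ambos-spies89}:

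\begin{lemma}\label{lem:one-reduction}
Assume that $D$ is spaced for $M$ and contains all but finitely many elements of $T$. Put $A:=W_T$.
\begin{enumerate}[label=(\roman*)]
\item If $R_M$ is solvable at only finitely many $n\in T$ then we have $M^A\in\p$.
\item Assume that there is a polynomial-time function $g$ such that $g(y)$ is sensitive at $|y|$ for all but finitely many $y\in A$. Then we have $A\hT M^A$. If $M$ is many-one we even get $A\hm M^A$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ is sufficiently long then its window contains at most one element of $D$ and no element of $T\backslash D$. So on this window $A$ agrees with $\emptyset$ or with $W_n$ for a single $n\in T$. For such $x$ we obtain
\begin{equation}\label{eq:sensitive}
M^A(x)\neq M^\emptyset(x)\quad\Leftrightarrow\quad\text{$x$ is sensitive at some $n\in T$}.
\end{equation}
In the situation of (i) the right side holds for only finitely many $x$. Thus $M^A$ is a finite variant of $M^\emptyset\in\p$.\\
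For (ii) consider a long input $y$ and put $n:=|y|$ and $x:=g(y)$. We reject unless we have $y\in W$ and $n\in D$ and $x$ is sensitive at $n$. By assumption this does not reject any long element of $A$. In the remaining case we have $|x|\geq n^{1/d}$, and $n$ is the only element of $D\cup T$ in the window of $x$. Then (\ref{eq:sensitive}) shows that $y\in A$ is equivalent to $M^A(x)\neq M^\emptyset(x)$. This can be decided by the single honest query $x$. If $M$ is many-one then sensitivity forces $M^\emptyset(x)=0$, so that $y\in A$ is equivalent to $x\in M^A$.
\end{proof}

The numbers $\nu_i:=2^{2^i}$ will be called canonical lengths. The scale $\sca(n)$ of a number $n\geq 2$ is the $i$ with $\nu_i\leq n<\nu_{i+1}=\nu_i^2$. We also set $\sca(0):=\sca(1):=0$.

\begin{definition}
Let $S$ be an infinite set of canonical lengths. We say that $W\in\p$ is universal on $S$ if we have $W_n\neq\emptyset$ for all $n\in S$, and if each tally search problem $R$ admits a polynomial-time function $g$ with the following property: Whenever $R$ is solvable at $n\in S$ we have $R(n,g(y))$ for all $y\in W_n$.
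\end{definition}

It is enough to verify the last condition for all but finitely many $n\in S$, as the remaining solutions can be stored in a table.

\begin{proposition}\label{prop:sufficient}
If $W$ is universal on $S$ then there is a $T\subseteq S$ such that $W_T$ is minimal for both $\hT$ and $\hm$.
\end{proposition}
\begin{proof}
List the honest reductions as $M_0,M_1,\dots$ and construct infinite sets $S=S_0\supseteq S_1\supseteq\dots$ as follows: If $M_e$ has exponent $d$, pick an $r$ with $2^r>d^2$. Each of the $r$ sets $\{\nu_i\,|\,i\equiv a\bmod r\}$ is spaced for $M_e$, since two elements $n\leq n'$ of a window satisfy $n'\leq n^{d^2}$. One of these sets has infinite intersection with $S_e$. Let $S_{e+1}$ be an infinite subset of this intersection on which $R_{M_e}$ is either always solvable or never solvable.\\
Choose numbers $n_0<n_1<\dots$ with $n_e\in S_e$. Different subsets $T$ of $\{n_0,n_1,\dots\}$ give different sets $W_T$. By cardinality we can thus pick $T$ with $A:=W_T\notin\p$. For each $e$ all but finitely many elements of $T$ lie in $S_{e+1}$. If $R_{M_e}$ is never solvable on $S_{e+1}$ then Lemma \ref{lem:one-reduction}(i) yields $M_e^A\in\p$. Otherwise universality provides the function required in Lemma \ref{lem:one-reduction}(ii), and $A$ reduces to $M_e^A$ in the appropriate sense.
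\end{proof}

Our next aim is a converse for tally sets. To treat both reducibilities at once we call $A\notin\p$ weakly minimal if $A\hT B$ holds for all $B\notin\p$ with $B\hm A$. Sets that are minimal for $\hT$ or $\hm$ have this property. By Lemma \ref{lem:ladner} a weakly minimal set is never recursive. A set $E\subseteq\mathbb N$ is feasible if $\sca(n)\in E$ can be decided in time polynomial in $n$. For a tally set $A$ we put
\begin{equation*}
A|E:=\{0^n\in A\,|\,\sca(n)\in E\}.
\end{equation*}
If $A$ is weakly minimal and $E$ is feasible with $A|E\notin\p$, then $A|E$ is weakly minimal as well, by transitivity.

\begin{lemma}\label{lem:tally}
Let $A$ be a weakly minimal tally set. For any tally search problem $R$ one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item The set $\{0^n\in A\,|\,R\text{ is solvable at }\nu_{\sca(n)}\}$ is recursive.
\item There is a feasible set $E$ with $A|E\notin\p$ such that some polynomial-time algorithm solves $R$ at $\nu_i$ for all $i\in E$.
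\end{enumerate}
\end{lemma}
\begin{proof}
Define $R^*(n,w):\Leftrightarrow R(\nu_{\sca(n)},w)$. If $A[R^*]$ lies in $\p$ then (a) holds by Lemma~\ref{lem:lock}(ii). Otherwise weak minimality yields an honest reduction $M$ with $A=M^{A[R^*]}$. We may assume that $M$ makes no queries on short inputs. By Lemma \ref{lem:lock}(iii) there is then an $r$ such that any open query $\langle z,w\rangle$ on input $0^n$ satisfies
\begin{equation}\label{eq:scales}
\sca(n)-r\leq\sca(|z|)\leq\sca(n)+r.
\end{equation}
Call a feasible set $E$ good if some polynomial-time algorithm solves $R$ at $\nu_i$ for all $i\in E$. Suppose that (b) fails, so that we have $A|E\in\p$ for every good $E$. We construct good sets $\emptyset=E_0\subseteq E_1\subseteq\dots$ by recursion.\\
Given $E_j$, the $j$-th simulation of $M$ on input $0^n$ proceeds as follows: Queries that are not open are answered negatively. An open query $\langle z,w\rangle$ with $\sca(|z|)\in E_j$ is answered by deciding $z\in A|E_j$. At the first open query $\langle z,w\rangle$ with $i:=\sca(|z|)\notin E_j$ the simulation stops and reports the scale $i$, together with the solution $w$ at $\nu_i$. All answers are correct, and for fixed $j$ the simulation runs in polynomial time. Let $E_{j+1}$ consist of $E_j$ and all scales that are reported by the $j$-th simulation on some input.\\
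By (\ref{eq:scales}) the scale $i$ can only be reported on inputs $0^n$ with $n<\nu_{i+r+1}=\nu_i^{2^{r+1}}$. We can run all these simulations in time polynomial in $\nu_i$. This decides whether $i$ is reported and, if it is, provides a solution at $\nu_i$. Hence $E_{j+1}$ is good.\\
For a fixed input the scales reported by different simulations are distinct. By (\ref{eq:scales}) at most $2r+1$ scales are possible. Also, if one simulation runs to the end then so do all later ones. It follows that the simulation with index $2r+1$ runs to the end on every input $0^n$. It thus decides $A$ in polynomial time, which contradicts $A\notin\p$.
\end{proof}

We can now establish claim (\ref{eq:tally}):

\begin{theorem}\label{thm:tally}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item There is a tally set which is minimal for $\hT$.
\item There is a tally set which is minimal for $\hm$.
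\item There is an infinite $S\subseteq\mathbb N$ such that each tally search problem $R$ has a polynomial-time algorithm which solves $R$ at every $n\in S$ at which $R$ is solvable.
\end{enumerate}
\end{theorem}
\begin{proof}
First assume (iii). We show that $W=0^*$ is universal on $S':=\{\nu_{\sca(n)}\,|\,n\in S\}$. Given $R$, apply (iii) to the problem $R^*$ from the previous proof. On input $0^{\nu_i}$ run the resulting algorithm on all $0^n$ with $\sca(n)=i$, and output a result that solves $R$ at $\nu_i$, if there is one. This takes polynomial time and succeeds whenever $\nu_i\in S'$ admits a solution. Now Proposition \ref{prop:sufficient} yields (i) and (ii).\\
Conversely, either of (i) and (ii) provides a weakly minimal tally set $A$. List the tally search problems as $R_0,R_1,\dots$ and construct feasible sets $\mathbb N=F_0\supseteq F_1\supseteq\dots$ with $A|F_k\notin\p$. In the recursion step we apply Lemma \ref{lem:tally} to $A|F_k$ and $R_k$. If (a) holds we call $k$ passive and set $F_{k+1}:=F_k$. Otherwise we take $E$ as in (b) and set $F_{k+1}:=F_k\cap E$.\\
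Each set $A|F_k$ is weakly minimal and hence not recursive. On the other hand, consider the strings $0^n\in A|F_k$ such that $R_l$ is solvable at $\nu_{\sca(n)}$ for some passive $l<k$. They form a recursive set, by (a) and the feasibility of $F_k$. So $A|F_k$ has infinitely many further elements. This allows us to choose $i_0<i_1<\dots$ such that we have $i_k\in F_k$ and no $R_l$ with passive $l<k$ is solvable at $\nu_{i_k}$.\\
Put $S:=\{\nu_{i_k}\,|\,k\in\mathbb N\}$. If $l$ is passive then $R_l$ is solvable at only finitely many elements of $S$. If $l$ is not passive then the algorithm from (b) solves $R_l$ at $\nu_{i_k}$ for all $k>l$. In both cases a finite table takes care of the remaining elements.
\end{proof}

Homer's theorem is the special case in which $\p=\np$ allows us to take $S=\mathbb N$. All arguments of this section relativize. We exploit this to prove claim (\ref{eq:density}), writing $A\oplus C$ for the set $\{0y\,|\,y\in A\}\cup\{1z\,|\,z\in C\}$.

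\begin{theorem}\label{thm:density}
The honest Turing degree of a padded $\mathbf{PSPACE}$-complete set has a minimal cover which contains a recursively enumerable set. In particular the honest Turing degrees of the recursively enumerable sets, and those of the $\Delta^0_2$-sets, are not dense.
\end{theorem}
\begin{proof}
Let $C$ consist of the pairs $\langle\varphi,u\rangle$ in which $\varphi$ is a true quantified Boolean formula and $u$ is arbitrary. Any query to $C$ can be lengthened without changing the answer. Thus $Y\hT Z\oplus C$ holds precisely if $Y\hT Z$ holds relative to the oracle $C$. Note that each tally search problem relative to $C$ can be solved in polynomial space, and hence in polynomial time with oracle $C$, wherever it is solvable.\\
By Friedberg's theorem on maximal sets \cite{friedberg58} there is an infinite set $H\subseteq\mathbb N$ with recursively enumerable complement, such that each recursively enumerable set contains only finitely many or all but finitely many elements of $H$. Such an $H$ is not recursive. Put $T:=\{t_j\,|\,j\in H\}$ and $A:=\{0^n\,|\,n\in T\}$. Since $C$ is recursive we get $C<^h_T A\oplus C$.\\
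Now assume $C\hT B\hT A\oplus C$. Then we have $B=M^A$ for an honest reduction $M$ relative to $C$. We use the relativization of Lemma \ref{lem:one-reduction}, with $W=0^*$ and the set $D:=\{t_j\,|\,j\in\mathbb N\}$, which is spaced for every reduction. The numbers $j$ such that $R_M$ is solvable at $t_j$ form a recursive set. If it contains only finitely many elements of $H$ then part (i) of the lemma yields $B\in\p^C$, and thus $B\hT C$. Otherwise it contains all but finitely many elements of $H$. As solutions can be found with the help of $C$, part (ii) gives $A\hT B\oplus C$. Together with $C\hT B$ we obtain $A\oplus C\hT B$.\\
So no degree lies strictly between those of $C$ and $A\oplus C$. Replacing $A$ by its complement we get a recursively enumerable set in the latter degree.
\end{proof}

\section{Oracles with Hard Search Problems and Minimal Degrees}\label{sect:oracles}

In this section we show that natural weakenings of the $\np$-machine hypothesis do not suffice for a relativizing proof of Theorem \ref{thm:main}. Both oracles rely on the same way of storing solutions.\\
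List the tally search problems with an oracle as $R_1,R_2,\dots$, in such a way that solutions of $R_e$ at $n$ have length at most $(n+2)^e$ and their verification only involves oracle strings of length at most $(n+2)^e$. For a string $y$ of length $n$ and $1\leq i\leq(n+2)^e+1$ put
\begin{equation*}
c(y,e,i):=1\langle y,\langle 0^e,\langle 0^i,0^{(n+2)^e}\rangle\rangle\rangle.
\end{equation*}
For $e\leq k$ these strings have length at most $b(n,k):=(n+2)^{k+4}$. Suppose that the oracle does not yet contain any string of the form $c(y,e,i)$. To store $k$ problems under $y$ we do the following for $e=1,\dots,k$ in turn: If $R_e$ is solvable at $n$ relative to the current oracle, take the first solution $w$, and add $c(y,e,i)$ for each position $i$ at which $w1$ has the digit one.\\
The strings added in step $e$ are too long to affect $R_1,\dots,R_e$ at $n$. Assume that later changes to the oracle only concern strings of length above $b(n,k)$. Then any of the problems $R_e$ with $e\leq k$ that is solvable at $n$ can be solved on input $y$, by reading off the stored digits. The polynomial-time machine $g_e$ which does this depends on $e$ alone.

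\begin{theorem}\label{thm:oracles}
The following holds:
\begin{enumerate}[label=(\alph*)]
\item Relative to a comeagre set of oracles the polynomial hierarchy is infinite and some tally set is minimal for $\hT$ and $\hm$.
\item There is an oracle relative to which some set is minimal for $\hT$ and $\hm$, while there is a total tally search problem that no polynomial-time algorithm solves at infinitely many lengths.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) For given $k$, consider the oracles for which there is an $n\geq k$ such that $g_e(0^n)$ solves $R_e$ at $n$, for all $e\leq k$ for which this problem is solvable. They contain a dense open set: Given a finite part of an oracle, pick $n\geq k$ above all lengths that it mentions, store $k$ problems under $0^n$, and fix the oracle up to length $b(n,k)$. So for comeagre many oracles we find a suitable number $n_k$ for each $k$. Then $S:=\{n_k\,|\,k\geq 1\}$ satisfies condition (iii) of Theorem \ref{thm:tally}, up to finitely many exceptions for each problem. This provides a tally set that is minimal in both senses, as in the proof of that theorem. The polynomial hierarchy is also infinite for comeagre many oracles, since the separations by Yao and H\aa stad \cite{yao85,hastad86} are obtained by finite extensions.\\
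(b) Fix canonical lengths $m_1<m_2<\dots$ such that the numbers $b_k:=b(m_k,k)$ satisfy $b_k<m_{k+1}$ and $(\log_2 b_k)^2\leq m_k$. Choose strings $s_l\in\{0,1\}^l$ uniformly and independently, for all $l$. To construct the oracle $X$ we start with $\{0s_l\,|\,l\in\mathbb N\}$. At stage $k=1,2,\dots$ we store $k$ problems under $s_{m_k}$. Relative to $X$ the set $W:=\{s_l\,|\,l\in\mathbb N\}$ lies in $\p$ and is universal on $\{m_1,m_2,\dots\}$. So a minimal set exists by Proposition \ref{prop:sufficient}, for any choice of the strings $s_l$.\\
To find $s_n$ on input $0^n$ is a total tally search problem relative to $X$. Consider a machine with running time $n^d$ and a large number $n$. Put $\theta:=m_k$ if we have $m_k\leq n\leq b_k$ for some $k$, and $\theta:=n$ otherwise. Then we get $(\log_2 n)^2\leq\theta\leq n$, and each stage $k$ satisfies $b_k<\theta$ or $\theta\leq m_k$. Let $X'$ consist of the strings $0s_l$ with $l<\theta$ and the strings added at the stages with $b_k<\theta$. This oracle only depends on the $s_l$ with $l<\theta$. Any element of $X\backslash X'$ has the form $0s_l$ or $c(s_l,e,i)$ with $l\geq\theta$.\\
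The computation on input $0^n$ with oracle $X'$ is independent of the strings $s_l$ with $l\geq\theta$. So the probability that it queries an element of $X\backslash X'$ or outputs $s_n$ is at most $(n^d+1)\cdot 2^{-\theta}$. If neither happens then the computation with oracle $X$ is the same and fails to find $s_n$. Because of $\theta\geq(\log_2 n)^2$ these probabilities are summable. By the Borel--Cantelli lemma, almost surely every polynomial-time machine fails at all but finitely many $n$.
\end{proof}

Relative to the oracle in (b) there are minimal sets but, by Theorem \ref{thm:tally}, no minimal tally sets. The criterion (\ref{eq:tally}) can therefore not be extended to arbitrary sets by a relativizing argument. In general, the existence of a minimal set follows from the existence of a universal set and implies the failure of the $\np$-machine hypothesis. We leave it open whether it is equivalent to a natural condition between these two.

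\end{document}
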